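# Weyl group representations attached to a partition of a flag manifold

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Fix a prime $p$ and a connected reductive group $G$ over $\bar{\mathbf F}_p$, with flag manifold $\mathcal B$ and Weyl group $W$. We write $g\cdot B=gBg^{-1}$, and $pos(B,B')\in W$ for the relative position of two Borel subgroups. The regular semisimple elements form an open set $G_*\subset G$. For $s\in G_*$ and $w\in W$, Lusztig [L79] defined
$$Y_{s,w}=\{B\in\mathcal B;\ pos(B,s\cdot B)=w\}.$$

The letter $F$ will denote the Frobenius map of a split $\mathbf F_q$-structure on $G$. If $s\in G_*^F$, the elements $pos(B,F(B))$ with $s\in B$ form a conjugacy class $[s]$ of $W$. Cohomology has coefficients in $\bar{\mathbf Q}_\ell$, $\ell\ne p$, and a subscript $j$ indicates the part of weight $j$.

Our aim is a short proof of the following theorem of Lusztig [L21, 0.9(a)].

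**Theorem 0.2.** *Let $w\in W$.*

(a) *For each $j\in\mathbf Z$, exactly one virtual representation $\mathfrak R_{j,w}$ of $W$ satisfies*
$$\operatorname{tr}(y,\mathfrak R_{j,w})=q^{-j/2}\sum_i(-1)^i\operatorname{tr}(F,H^i_c(Y_{s,w})_j)$$
*for all $F,q$, all $s\in G_*^F$ and all $y\in[s]$.*

(b) *The sum $\mathfrak R_w=\sum_j\mathfrak R_{j,w}$ is unchanged when $w$ is replaced by a conjugate.*

The proof gives an actual representation in each degree $i$; see 2.2(b).

**0.3.** The proof in [L21] passes through the characters of $G^F$. It takes three results from [L84]: multiplicities in Deligne–Lusztig characters are independent of $q$; the nonabelian Fourier matrix is symmetric; and the weight parts of Deligne–Lusztig characters can be expressed by almost characters.

The idea of letting $s$ vary and taking monodromy is also Lusztig's [L79]. I know that paper through [L21] and [L26, §3]. According to [L21, 0.9], several of its arguments rest on a statement given there without proof, and its representations are not compared in [L21] with those of 0.2.

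For the intersection cohomology of the closure of $Y_{s,w}$, the monodromy is now known to factor through $W$. Abreu and Nigro [AN] show this over $\mathbf C$, using resolutions and equivariant localization. Brosnan, Hong and Lee [BHL] show it in any characteristic, using character sheaves. The character is computed in [BHL] and [T] from Lusztig's multiplicity formula for character sheaves.

The point of this note is that Theorem 0.2 concerns only the *composition factors* of the monodromy, and these are easy to find. Once $s$ is conjugated into a fixed torus, the Bruhat cells cut the family $(Y_{s,w})$ into constant families. This forces each composition factor to be a Tate twist of a representation of $W$, which gives (a). Part (b) follows by specializing a trace on the Hecke algebra at $q=1$.

The whole proof is in §§1–2. It uses the structure theory of $G$ and the basic formalism of $\ell$-adic sheaves, including the trace formula. It uses no irreducible character of $G^F$ or of the Hecke algebra, no compactification and no perverse sheaf.

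**0.4.** The proof in [L21] also yields a multiplicity formula [L21, 2.2], which we now state.

Let $\mathcal H$ be the Hecke algebra of $W$ over $\mathbf Z[\mathbf q]$, with its standard basis $(T_w)$ and quadratic relations $(T_\sigma+1)(T_\sigma-\mathbf q)=0$. By Iwahori's theorem it acts, with $\mathbf q=q$, on the space $\mathcal F_q$ of functions $\mathcal B^F\to\bar{\mathbf Q}_\ell$:
$$(T_wf)(B)=\sum_{B'\in\mathcal B^F;\ pos(B,B')=w}f(B').$$
This action commutes with that of $G^F$. Fix $\sqrt p$, and hence $\sqrt q$ for all $q$. The irreducible $G^F$-modules $[E]_q$ occurring in $\mathcal F_q$ are then indexed by $E\in\operatorname{Irr}W$ (see 3.1). Put
$$X_w=\{B\in\mathcal B;\ pos(B,F(B))=w\},\qquad R_{j,w}=\sum_i(-1)^iH^i_c(X_w)_j,\qquad R_w=\sum_jR_{j,w}.$$
Thus $R_{j,w}$ and $R_w$ are virtual $G^F$-modules. We write $(\ :\ )$ for multiplicity.

**Proposition 0.5.** *For all $E,j,w,F$ we have $(E:\mathfrak R_{j,w})=([E]_q:R_{j,w})$.*

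In §3 we prove this too without [L84], by counting one finite set in two ways. That section is not needed for Theorem 0.2.

## 1. Intersections with Bruhat cells

**1.1.** Fix a split $\mathbf F_p$-structure on $G$, with Frobenius map $F_0$. A split Frobenius map is determined by $q$ and a rational pinning, and all pinnings are conjugate under $G$. Hence any $F$ is conjugate to a power of $F_0$ by an inner automorphism. Inner automorphisms preserve $pos$, so we may assume from now on that $F=F_0^e$ and $q=p^e$.

Choose a split maximal torus $T$, a Borel subgroup $B_0=TU$ with unipotent radical $U$, and representatives $\dot x$ of the elements $x\in W$, all defined over $\mathbf F_p$. Put
$$T_*=T\cap G_*,\qquad B_x=\dot x\cdot B_0,\qquad C_z=\{B\in\mathcal B;\ pos(B_0,B)=z\}.$$
Let $U_z$ be the product of the root subgroups $U_\alpha$ with $\alpha>0$, $z^{-1}\alpha<0$. Then $u\mapsto u\cdot B_z$ is an isomorphism $U_z\to C_z$. If the cells $C_z$ are listed by increasing dimension, every initial union is closed.

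**1.2.** For $x,z,w\in W$ let $Z_{x,z,w}=\{B\in C_z;\ pos(B_x,B)=w\}$. The following fact is standard (compare [L78, 3.7], [D85]); we include its proof.

(a) *Every eigenvalue of $F_0$ on $H^i_c(Z_{x,z,w})$ has the form $p^a$, $a\in\mathbf N$.*

We use induction on the length of $w$. For $w=1$ the variety is a point or empty. Otherwise write $w=\sigma w'$, with $\sigma$ a simple reflection and $w'$ shorter than $w$. Let $x^-$ be the shorter and $x^+$ the longer of $x,x\sigma$. Let $\alpha>0$ be the image under $x^-$ of the simple root of $\sigma$. The projective line
$$L=\{B';\ pos(B_x,B')\in\{1,\sigma\}\}$$
is the disjoint union of $\{B_{x^-}\}$ and the free orbit $U_\alpha\cdot B_{x^+}$.

Send $B\in Z_{x,z,w}$ to the unique $B'\in L-\{B_x\}$ with $pos(B',B)=w'$. This is a morphism, whose fibre at $B'$ is $\{B\in C_z;\ pos(B',B)=w'\}$. Since $U_\alpha$ preserves $C_z$, the map $(u,B)\mapsto u\cdot B$ trivializes it over $U_\alpha\cdot B_{x^+}-\{B_x\}$. So, over $\mathbf F_p$:

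- if $x=x^-$, then $Z_{x,z,w}\cong\mathbf A^1\times Z_{x^+,z,w'}$;
- if $x=x^+$, then $Z_{x,z,w}$ contains $Z_{x^-,z,w'}$ as a closed subvariety, with complement $\mathbf G_m\times Z_{x^+,z,w'}$.

The Künneth formula and the long exact sequence complete the induction.

**1.3.** Let $S=G\times T_*$, and define $\phi:S\to G_*$ by $\phi(g,t)=gtg^{-1}$. We show:

(a) *The variety $\mathcal Y_z=\{(g,t,B)\in S\times\mathcal B;\ B\in Y_{\phi(g,t),w}\cap g\cdot C_z\}$ is isomorphic to $S\times Z_{z,z,w}$, over $S$ and over $\mathbf F_p$.*

This is the computation of [L21, 1.1], with $t$ allowed to vary. Write $B=gu\cdot B_z$ with $u\in U_z$. As $t$ fixes $B_z$,
$$pos(B,gtg^{-1}\cdot B)=pos(B_z,\lambda_t(u)\cdot B_z),\qquad\text{where }\lambda_t(u)=u^{-1}tut^{-1}\in U_z.$$
Take root coordinates $u_\alpha$ on $U_z$, ordered by height. By the commutator relations, the $\alpha$-coordinate of $\lambda_t(u)$ is $(\alpha(t)-1)u_\alpha$ plus a polynomial in the coordinates of smaller height, with coefficients regular in $t$. The function $\alpha(t)-1$ is invertible on $T_*$. Hence $(t,u)\mapsto(t,\lambda_t(u))$ is an automorphism of $T_*\times U_z$, and $(g,t,B)\mapsto(g,t,\lambda_t(u)\cdot B_z)$ is the required isomorphism.

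## 2. Proof of Theorem 0.2

**2.1.** In 2.1 and 2.2, varieties, sheaves and fundamental groups are taken over $\mathbf F_p$. Consider the projection
$$\pi:\{(s,B)\in G_*\times\mathcal B;\ B\in Y_{s,w}\}\to G_*,$$
and put $\mathcal L^i=R^i\pi_!\bar{\mathbf Q}_\ell$. The stalk of $\mathcal L^i$ at $s$ is $H^i_c(Y_{s,w})$.

Say that a sheaf on $S$ is of *Tate type* if it is lisse and its composition factors have the form $\bar{\mathbf Q}_\ell(-a)$, $a\in\mathbf N$. Among constructible sheaves, this class is closed under kernels, cokernels and extensions.

(a) *The sheaf $\phi^*\mathcal L^i$ is of Tate type.*

By base change, $\phi^*\mathcal L^i$ is the $i$-th direct image with compact support for the pulled back family over $S$. That family is filtered by closed subsets whose successive differences are the $\mathcal Y_z$. By 1.3(a), the direct images for $\mathcal Y_z\to S$ are the pullbacks of the $H^i_c(Z_{z,z,w})$ from $\operatorname{Spec}\mathbf F_p$. They are of Tate type by 1.2(a). The long exact sequences of the filtration now give (a).

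**2.2.** The map $\phi$ factors as
$$S\to G/T\times T_*\to G_*.$$
The first arrow is a $T$-torsor. The second is the usual connected Galois covering with group $W$, acting by $(gT,t)x=(g\dot xT,\dot x^{-1}t\dot x)$.

In particular $\phi$ is smooth and surjective, so $\mathcal L^i$ is lisse by 2.1(a). We regard it as a representation of $\Pi=\pi_1(G_*)$. The covering gives a surjection $\Pi\to W$; let $\Pi'$ be its kernel. Since $T$ is connected, the first arrow is surjective on fundamental groups. So $\Pi'$ is the image of $\pi_1(S)$.

(a) *Every composition factor $V$ of $\mathcal L^i$ has the form $E^*(-a)$, with $E\in\operatorname{Irr}W$ and $a\in\mathbf N$.*

By 2.1(a), $V$ contains a $\Pi'$-stable line isomorphic to some $\bar{\mathbf Q}_\ell(-a)$. Thus $V(a)^{\Pi'}\ne0$. This subspace is $\Pi$-stable because $\Pi'$ is normal, so it is all of $V(a)$. Hence $\Pi$ acts on $V(a)$ through $W$, as claimed.

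List the composition factors of $\mathcal L^i$, with multiplicity, as $E_r^*(-a_r)$. Put
$$\rho^i_{j,w}=\bigoplus_{r;\ 2a_r=j}E_r.$$
This representation of $W$ is zero for odd $j$, and its definition involves neither $q$ nor $s$.

(b) *For $s\in G_*^F$ and $y\in[s]$, the operators $q^{-j/2}F$ on $H^i_c(Y_{s,w})_j$ and $y$ on $\rho^i_{j,w}$ have the same characteristic polynomial.*

Let $(gT,t)$ lie over $s$. Then $F(gT,t)=(gT,t)y'$, where $y'=pos(g\cdot B_0,F(g\cdot B_0))\in[s]$. So the geometric Frobenius element of $\Pi$ at $s$ maps to a conjugate of $y^{-1}$ in $W$. Its eigenvalues on $E_r^*(-a_r)$ are therefore $q^{a_r}\zeta$, where $\zeta$ runs through the eigenvalues of $y$ on $E_r$. They have weight $2a_r$, since each $\zeta$ is a root of unity. Taken over all $r$, they are the eigenvalues of $F$ on $H^i_c(Y_{s,w})$. This gives (b).

Hence $\mathfrak R_{j,w}=\sum_i(-1)^i\rho^i_{j,w}$ satisfies the identity in 0.2(a).

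**2.3.** The uniqueness in 0.2(a) is a consequence of the following fact.

(a) *Given $y\in W$, for infinitely many $q$ there is an $s\in G_*^F$ with $y\in[s]$.*

By Lang's theorem choose $g$ with $g^{-1}F_0(g)=\dot y$. The variety $gT_*g^{-1}$ is defined over $\mathbf F_p$ and is geometrically irreducible. By the Lang–Weil estimate it has an $\mathbf F_{p^e}$-point $s$ for every large $e$. Since $g^{-1}F_0^e(g)=\dot y^e$, we have $y\in[s]$ whenever $e\equiv1\pmod{|W|}$.

**2.4.** We prove 0.2(b). Fix $y\in W$, and define a $\mathbf Z[\mathbf q]$-linear map $\tau:\mathcal H\to\bar{\mathbf Q}_\ell[\mathbf q]$ by
$$\tau(T_w)=\sum_a\operatorname{tr}(y,\mathfrak R_{2a,w})\,\mathbf q^a.$$
For $q,s$ as in 2.3(a) we have

(a) $\quad\tau(T_w)|_{\mathbf q=q}=|Y_{s,w}^F|=\operatorname{tr}(sT_w,\mathcal F_q)$.

The first equality is 0.2(a) together with the trace formula. The second is read off from the diagonal of the matrix of $sT_w$.

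Since $s$ commutes with $\mathcal H$ on $\mathcal F_q$, the polynomial $\tau(hh')-\tau(h'h)$ vanishes at infinitely many $q$, for any $h,h'\in\mathcal H$. It is therefore zero. At $\mathbf q=1$ the algebra $\mathcal H$ becomes $\mathbf Z[W]$, and $\tau$ becomes $w\mapsto\operatorname{tr}(y,\mathfrak R_w)$. So this is a class function of $w$, for every $y$. Theorem 0.2 is proved. ∎

## 3. Proof of Proposition 0.5

**3.1.** We use two classical results, both also used in [L21, 2.1]. The first is the deformation theory of Hecke algebras [GP, 8.1.7, §8.4, 9.3.5]. The second is in [DL76, 7.8–7.9].

(a) *We have $\mathcal F_q=\bigoplus_{E\in\operatorname{Irr}W}E_q\otimes[E]_q$, where the $E_q$ are the distinct simple modules of $\mathcal H$ at $\mathbf q=q$ and the $[E]_q$ are distinct irreducible $G^F$-modules. There are polynomials $c_{y,E}$, independent of $q$, with $\operatorname{tr}(T_y,E_q)=c_{y,E}(\sqrt q)$ and $\operatorname{tr}(y,E)=c_{y,E}(1)$.*

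(b) *If $s\in G_*^F$ and $y\in[s]$, then $\operatorname{tr}(s,[E]_q)=([E]_q:R_y)$.*

**3.2.** The next statement is a cohomological form of [L21, 0.4].

(a) *There is an isomorphism $H^i_c(X_w\cap C_z)^{U^F}\cong H^i_c(Z_{z,z,w})$ commuting with $F_0$.*

The map $U\to C_z$, $u\mapsto u\cdot B_z$, is $U$-equivariant and is a trivial bundle of affine spaces. Let $\tilde X$ and $\tilde Z$ be the inverse images of $X_w\cap C_z$ and $Z_{z,z,w}$. Then $u\in\tilde X$ if and only if $u^{-1}F(u)\in\tilde Z$. By Lang's theorem $U^F\backslash\tilde X\cong\tilde Z$. All these maps commute with $F_0$. Taking cohomology and cancelling the common shift and twist, we obtain (a).

By the long exact sequences, the eigenvalues of $F_0$ on $\bigoplus_iH^i_c(X_w)^{U^F}$, counted with multiplicity, are among those on $\bigoplus_{i,z}H^i_c(Z_{z,z,w})$. The latter are powers of $p$ and do not depend on $q$. Each $[E]_q$ has nonzero $U^F$-invariants, so we deduce:

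(b) *We have $([E]_q:R_{j,w})=0$ for odd $j$. As $q$ varies, only finitely many different arrays $m_q(w,a,E)=([E]_q:R_{2a,w})$ occur.*

**3.3.** For such an array $m$ define the polynomials
$$P^m_{w,y}(u,v)=\sum_{a,E}m(w,a,E)\,c_{y,E}(u)\,v^{2a}.$$
We show that for any two powers $q,q'>1$ of $p$,

(a) $\quad P^{m_q}_{w,y}(\sqrt q,\sqrt{q'})=P^{m_{q'}}_{y,w}(\sqrt{q'},\sqrt q)$.

Let $F,F'$ be the corresponding powers of $F_0$; the variety $X_w$ is still defined by $F$. Put
$$G_y=B_0\dot yB_0,\qquad\theta_y=|B_0^F|^{-1}\sum_{g\in G_y^F}g^{-1}.$$
For any $G^F$-module $V$, the element $\theta_y$ maps $V$ into $V^{B_0^F}=\operatorname{Hom}_{G^F}(\mathcal F_q,V)$. On this space it acts as composition with $T_y$. Hence
$$\operatorname{tr}(\theta_y,V)=\sum_E([E]_q:V)\,c_{y,E}(\sqrt q).$$

The map $F'$ preserves $X_w$ and permutes $G_y^F$. So it commutes with $\theta_y$ on $H^i_c(X_w)$, where $g^{-1}$ acts as $g^*$. By 3.2, its only eigenvalue on $H^i_c(X_w)_{2a}^{B_0^F}$ is $q'^a$. The left side of (a) is therefore
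$$\sum_i(-1)^i\operatorname{tr}(F'^*\theta_y,H^i_c(X_w))=|B_0^F|^{-1}\,\bigl|\{(g,B)\in G_y^F\times X_w;\ g\cdot F'(B)=B\}\bigr|.$$
The trace formula applies here because, by Lang's theorem, $B\mapsto g\cdot F'(B)$ is a Frobenius map of $\mathcal B$, and it preserves $X_w$.

For each pair $(g,B)$ in this set, Lang's theorem for $B_0$ gives exactly $|B_0^{F'}|$ elements $h\in G$ with $h\cdot B_0=B$ and $gF'(h)=h$. Each such $h$ determines the pair. The condition $B\in X_w$ reads $h^{-1}F(h)\in G_w$. Moreover, since $FF'=F'F$, the element $g=hF'(h)^{-1}$ is fixed by $F$ if and only if $h^{-1}F(h)$ is fixed by $F'$. Thus the left side of (a) equals
$$\frac{\bigl|\{h\in G;\ h^{-1}F(h)\in G_w^{F'},\ \ hF'(h)^{-1}\in G_y^F\}\bigr|}{|B_0^F|\,|B_0^{F'}|}.$$
The substitution $h\mapsto h^{-1}$ interchanges $(w,F)$ and $(y,F')$ in this expression, and (a) follows.

The change of variables used here is that of Shintani descent. Digne and Michel [DM85] apply it to traces on $H^*_c(X_w)$; as I recall, they also obtain from it the symmetry noted at the end of 3.4.

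**3.4.** By 3.2(b), one array $m$ equals $m_q$ for all $q$ in an infinite set $Q$. Taking $q,q'\in Q$ in 3.3(a) gives the polynomial identity

(a) $\quad P^m_{w,y}(u,v)=P^m_{y,w}(v,u)$.

Now let $q$ be arbitrary. By 3.3(a) and (a),
$$P^{m_q}_{w,y}(\sqrt q,\sqrt{q'})=P^m_{w,y}(\sqrt q,\sqrt{q'})\qquad\text{for all }q'\in Q.$$
Compare coefficients of $q'^a$ and use the linear independence of the characters of the $E_q$. We find that $m_q=m$ for every $q$.

Let $s\in G_*^F$ and $y\in[s]$. By 2.4(a), 3.1 and (a),
$$\begin{aligned}\sum_aq^a\operatorname{tr}(y,\mathfrak R_{2a,w})&=\sum_Ec_{w,E}(\sqrt q)\,([E]_q:R_y)=P^m_{y,w}(\sqrt q,1)\\&=P^m_{w,y}(1,\sqrt q)=\sum_aq^a\sum_Em(w,a,E)\operatorname{tr}(y,E).\end{aligned}$$
For each $y$ this holds for infinitely many $q$, by 2.3(a). Hence $\mathfrak R_{2a,w}=\sum_Em(w,a,E)E$. For odd $j$ both sides of 0.5 are zero. Proposition 0.5 is proved. ∎

At $u=v=1$, (a) says that $\sum_E([E]_q:R_w)\operatorname{tr}(y,E)$ is symmetric in $w$ and $y$. This is the symmetry of the Fourier matrix that [L21] takes as an input.

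**3.5.** The point count of [L21, 0.7] also follows. The number $|Z_{z,z,w}^{F^n}|$ is the coefficient of $T_{z^{-1}}$ in $T_wT_{z^{-1}}$ at $\mathbf q=q^n$, as one sees from the action on $\mathcal F_{q^n}$. Sum over $z$ and use 1.3(a), 3.2(a) and the trace formula. For $s\in T_*^F$ and $n\ge1$ this gives
$$|Y_{s,w}^{F^n}|=|(U^F\backslash X_w)^{F^n}|=\operatorname{tr}(T_w:\mathcal H\to\mathcal H)|_{\mathbf q=q^n},$$
where $T_w$ acts by left multiplication.
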